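\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,d}
\newcommand{\clq}{\mathrm{cl}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Spectral Proof for Paths of Odd Order\\ at Given Edge Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Zeng showed that, for each fixed $r\ge1$, the number of copies of the path $P_{2r+1}$ in a graph of given edge density is asymptotically largest for a quasi-star or a quasi-clique, and that the two constructions exchange roles at a single algebraic density. We give a short proof of the full theorem. The path density is bounded in terms of the largest eigenvalue and the integral of a corresponding nonnegative eigenfunction. Two elementary estimates for this integral yield two bounds in one variable, which meet at the quasi-star. The first increases up to that point, and the second is convex. No reduction to threshold graphs is needed, and $P_3$ and $P_5$ are treated together with the longer paths. The argument also shows that there are no other extremal graphons.
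\end{abstract}

\section{Introduction}\label{secintro}

Graphs are finite and simple, and $P_k$ is the path with $k$ vertices. A graph $G$ with $n$ vertices and $e(G)$ edges has edge density $2e(G)/n^2$. For a graph $H$, let $N(H,G)$ count the subgraphs of $G$ isomorphic to $H$, and let $\hom(H,G)$ count the edge-preserving maps from $V(H)$ to $V(G)$.

How small or how large can $N(H,G)$ be once the edge density of $G$ is known? For cliques, the asymptotic minimum was found by Razborov \cite{Razborov} in the triangle case and by Reiher \cite{Reiher} in general. Our subject is the maximum, which is conveniently described by graphons, that is, symmetric measurable functions $W:[0,1]^2\to[0,1]$; see \cite{Lovasz}. Put
\[
t(H,W)=\int_{[0,1]^{V(H)}}\prod_{ij\in E(H)}W(x_i,x_j)\prod_{i\in V(H)}dx_i,
\qquad
M_H(c)=\sup_{t(K_2,W)\le c}t(H,W).
\]

Two graphons of edge density $c\in[0,1]$ compete for this supremum. With $a=\sqrt{1-c}$ and $s=1-a$, they are the \emph{quasi-clique} and the \emph{quasi-star},
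\[
A_{\clq}^c(x,y)=\1_{\max(x,y)<\sqrt c},\qquad A_{\st}^c(x,y)=\1_{\min(x,y)<s}.
\]
We call $[0,s)$ the dominating block of the quasi-star and $[s,1]$ its independent block.

One of these two is optimal for $P_3$ by a theorem of Ahlswede and Katona \cite{AK}, for $P_5$ by a theorem of Nagy \cite{Nagy}, and for every star by a theorem of Reiher and Wagner \cite{RW}, which extends work of Kenyon, Radin, Ren, and Sadun \cite{KRRS}. Day and Sarkar \cite{DS} found graphs $H$ for which neither is optimal. Recently, Yang and Zeng \cite{YZ} settled all paths of odd order. The purpose of this paper is to give a much shorter proof of their result, which we state in their notation.

The quasi-clique has $t(P_{2r+1},A_{\clq}^c)=c^{r+1/2}$. In the quasi-star, the vertices of the path that land in the independent block must be pairwise nonadjacent, and $j$ such vertices can be chosen in $\binom{2r+2-j}{j}$ ways. Thus
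\[
S_r(c):=t(P_{2r+1},A_{\st}^c)=\sum_{j=0}^{r+1}\binom{2r+2-j}{j}s^{2r+1-j}a^j.
\]
To compare the two values, set
\[
A_r(w)=\sum_{j=0}^{r+1}\binom{2r+2-j}{j}w^j,\qquad E_r(w)=A_r(w)^2-(1+2w)^{2r+1}.
\]
Lemma~\ref{lemtransition} below shows that $E_r$ has exactly one positive zero $w_r$, and that the two values cross exactly once in $(0,1)$, at $c_r=(1+2w_r)/(1+w_r)^2$.

\begin{theorem}[Yang and Zeng \cite{YZ}]\label{thmmain}
Let $r\ge1$ be a fixed integer. Every graph $G$ with $n$ vertices and edge density $c\in(0,1)$ satisfies
\[
N(P_{2r+1},G)\le
\begin{cases}
\frac12S_r(c)\,n^{2r+1}&\text{if }c\le c_r,\\[2pt]
\frac12c^{r+1/2}\,n^{2r+1}&\text{if }c\ge c_r.
\end{cases}
\]
Up to an error $O(n^{2r})$, quasi-star graphs attain the first bound and quasi-clique graphs attain the second. The two bounds agree at $c=c_r$.
\end{theorem}

As in \cite{YZ}, this is deduced from a statement about graphons.

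\begin{theorem}[Yang and Zeng \cite{YZ}]\label{thmgraphon}
If $r\ge1$ is an integer and $0\le c\le1$, then
\[
M_{P_{2r+1}}(c)=\max\{S_r(c),c^{r+1/2}\}.
\]
The maximum equals $S_r(c)$ on $[0,c_r]$ and $c^{r+1/2}$ on $[c_r,1]$.
\end{theorem}

The proof in \cite{YZ} starts from the theorem of Blekherman and Patel \cite{BP} that threshold graphons suffice. It expands the path density over independent sets, reduces to two families of step graphons, and handles the harder family by a coefficient positivity calculation. The case $r=1$ is quoted from \cite{AK}. Our proof uses none of these steps, and its only outside tool is the spectral theorem. It shares with \cite{Nagy,YZ} the final idea of maximizing a function of one variable at an endpoint. Here the variable is determined by the largest eigenvalue.

Expressing walk counts as moments of the spectrum is classical; see \cite{CDS,Nikiforov,BHHP}. So is bounding the eigenvalues by the sum of their squares, and inequality~\eqref{eqfirst} below is the computation familiar from Hoffman's ratio bound \cite{BH}. The step that makes these tools sufficient is inequality~\eqref{eqsecond}. For a graph $G$ with largest adjacency eigenvalue $\rho$ and a corresponding nonnegative unit eigenvector $(x_v)$, it reads
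\[
2\bigl(\rho^2-e(G)\bigr)\Bigl(\sum_v x_v\Bigr)^2\le\rho^3.
\]
We are not aware of an earlier statement of this inequality.

\medskip
Section~\ref{secprelim} establishes the spectral inequalities, and Section~\ref{secproof} derives both theorems from them. Section~\ref{secconclusion} determines the cases of equality.

\section{Preliminaries}\label{secprelim}

Throughout this section, $r\ge1$ and $0<c<1$ are fixed, and $W$ is a graphon with $t(K_2,W)\le c$. Pointwise statements are meant almost everywhere, and $\1$ is the constant function $1$ on $[0,1]$.

We let $W$ act on the real space $L^2[0,1]$ by $(Wg)(x)=\int W(x,y)g(y)\dd y$. By the spectral theorem for Hilbert--Schmidt operators (see \cite[Section~7.5]{Lovasz}), there is an orthonormal basis $f_1,f_2,\ldots$ of eigenfunctions, with real eigenvalues $\lambda_1,\lambda_2,\ldots$, such that
\[
\sum_i\lambda_i^2=\iint W^2\le\iint W\le c.
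\]
Let $\lambda=\max_i|\lambda_i|$. If $g$ is a unit eigenfunction with eigenvalue $\pm\lambda$, then $\ip{|g|}{W|g|}\ge|\ip{g}{Wg}|=\lambda$, which forces $W|g|=\lambda|g|$. We may therefore take $\lambda_1=\lambda$ and $f:=f_1\ge0$. Put
\[
\mu_i=\ip{\1}{f_i}^2,\qquad \mu=\mu_1=\Bigl(\int f\Bigr)^2>0,\qquad \theta=\sqrt{c-\lambda^2}.
\]
Then $\sum_i\mu_i=1$, we have $|\lambda_i|\le\theta$ for all $i\ge2$, and
\begin{equation}\label{eqmoments}
t(P_{k+1},W)=\ip{\1}{W^k\1}=\sum_i\mu_i\lambda_i^k\qquad(k\ge1).
\end{equation}

The following lemma contains everything that we need to know about $W$.

\begin{lemma}\label{lemspectral}
With this notation,
\begin{align}
t(P_{2r+1},W)&\le\mu\lambda^{2r}+(1-\mu)\theta^{2r},\label{eqpath}\\
\mu(\lambda+\theta)&\le c+\theta,\label{eqfirst}\\
\mu(\lambda^2-\theta^2)&\le\lambda^3.\label{eqsecond}
\end{align}
\end{lemma}

\begin{proof}
Taking $k=2r$ in \eqref{eqmoments} gives \eqref{eqpath}. Taking $k=1$ gives $c\ge\mu\lambda-(1-\mu)\theta$, which is \eqref{eqfirst}.

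Since $W\le1$ and $f\ge0$, we have $\lambda f=Wf\le\int f=\sqrt\mu$. Hence the function
\[
h=\1-\frac{\lambda}{\sqrt\mu}\,f
\]
is nonnegative. As $W\ge0$, it follows that
\[
0\le\ip{h}{Wh}=t(K_2,W)-2\lambda^2+\frac{\lambda^3}{\mu}\le c-2\lambda^2+\frac{\lambda^3}{\mu}.
\]
This is \eqref{eqsecond}, because $2\lambda^2-c=\lambda^2-\theta^2$.
\end{proof}

For the quasi-star, nothing is lost in these estimates.

\begin{lemma}\label{lemstar}
If $W=A_{\st}^c$, then $\lambda-\theta=s$ and $\lambda\theta=sa$, and equality holds in \eqref{eqpath}, \eqref{eqfirst}, and \eqref{eqsecond}.
\end{lemma}

\begin{proof}
Let $V$ be the two-dimensional space of functions that are constant on each of the two blocks. The operator $W$ vanishes on $V^\perp$ and acts on $V$ by the matrix $\left(\begin{smallmatrix}s&a\\ s&0\end{smallmatrix}\right)$. The eigenvalues of this matrix have sum $s>0$ and product $-sa<0$, so their squares add up to $s^2+2sa=c$. They are therefore $\lambda$ and $-\theta$. Since $\1\in V$, formula \eqref{eqmoments} becomes
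\[
t(P_{k+1},W)=\mu\lambda^k+(1-\mu)(-\theta)^k,
\]
which gives equality in \eqref{eqpath} and \eqref{eqfirst}. On the dominating block we have $Wf=\int f$, and so $h=0$ there. Thus $h$ is supported on the independent block and $\ip{h}{Wh}=0$. This gives equality in \eqref{eqsecond}.
\end{proof}

\section{Proof of the main theorem}\label{secproof}

We keep $r\ge1$ and $0<c<1$ fixed and work with the parameter $z=\lambda^2-\theta^2\le c$. Negative values of $z$ will be trivial. For $0\le z\le c$, regard
\[
\lambda=\sqrt{\frac{c+z}2},\qquad\theta=\sqrt{\frac{c-z}2},\qquad u=\lambda-\theta
\]
as functions of $z$. By the binomial theorem,
\[
R(z)=\frac{\lambda^{2r}+\theta^{2r}}2\qquad\text{and}\qquad Q(z)=\frac{\lambda^{2r}-\theta^{2r}}{z}
\]
are polynomials in $z$ with nonnegative coefficients and positive constant terms. Define
\[
\Phi(z)=R(z)+u\Bigl(c-\frac u2\Bigr)Q(z),\qquad\Psi(z)=\theta^{2r}+\lambda^3Q(z).
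\]
Let $z_*$ be the parameter of the quasi-star $A_{\st}^c$. Lemma~\ref{lemstar} shows that $0<z_*<c$ and $u(z_*)=s$.

Each of the two estimates for $\mu$ now gives a bound for the path density.

\begin{lemma}\label{lembounds}
If $t(K_2,W)\le c$ and $W$ has parameter $z\ge0$, then
\[
t(P_{2r+1},W)\le\min\{\Phi(z),\Psi(z)\}.
\]
Moreover, $\Phi(z_*)=\Psi(z_*)=S_r(c)$.
\end{lemma}

\begin{proof}
The right side of \eqref{eqpath} can be written in two ways:
\[
\mu\lambda^{2r}+(1-\mu)\theta^{2r}=R(z)+\Bigl(\mu-\frac12\Bigr)z\,Q(z)=\theta^{2r}+\mu z\,Q(z).
\]
Since $z=u(\lambda+\theta)$ and $u\ge0$, inequality \eqref{eqfirst} gives
\[
\Bigl(\mu-\frac12\Bigr)z\le u\Bigl(c+\theta-\frac{\lambda+\theta}2\Bigr)=u\Bigl(c-\frac u2\Bigr).
\]
Inequality \eqref{eqsecond} says that $\mu z\le\lambda^3$. This proves both bounds. For the quasi-star, every step is an equality by Lemma~\ref{lemstar}.
\end{proof}

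We shall use $\Phi$ to the left of $z_*$ and $\Psi$ to the right.

\begin{lemma}\label{lemshape}
The function $\Phi$ is strictly increasing on $[0,z_*]$, and $\Phi(0)=(c/2)^r$. The function $\Psi$ is strictly convex on $[0,c]$, and $\Psi(c)=c^{r+1/2}$.
\end{lemma}

\begin{proof}
On $[0,z_*]$, the function $u$ increases strictly from $0$ to $s$, and $s=1-a\le1-a^2=c$. Hence $u(c-u/2)$ is nonnegative and strictly increasing there. As $R$ and $Q$ are positive and nondecreasing, $\Phi$ is strictly increasing.

The term $\theta^{2r}=((c-z)/2)^r$ is convex on $[0,c]$. The function $\lambda^3=((c+z)/2)^{3/2}$ and its first two derivatives are positive, while $Q>0$ and $Q',Q''\ge0$. So $(\lambda^3Q)''>0$ by the product rule, and $\Psi$ is strictly convex. The two stated values follow by substitution.
\end{proof}

It remains to decide which of the two constructions is better. In the next lemma $c$ varies.

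\begin{lemma}\label{lemtransition}
The polynomial $E_r$ has exactly one positive zero $w_r$. With $c_r=(1+2w_r)/(1+w_r)^2$, the difference $S_r(c)-c^{r+1/2}$ is positive on $(0,c_r)$, zero at $c_r$, and negative on $(c_r,1)$.
\end{lemma}

\begin{proof}
Let $\lambda,\theta,\mu,z$ belong to $A_{\st}^c$, where $0<c<1$. Equality in \eqref{eqsecond} gives $\mu=\lambda^3/z$. Equality in \eqref{eqfirst}, together with $cz=\lambda^4-\theta^4$, then gives $(1-\mu)\theta=\mu\lambda-c=\theta^4/z$. Hence
\[
S_r(c)=\frac{\lambda^{2r+3}+\theta^{2r+3}}{z}.
\]
Setting $y=z/c$, we obtain
\[
S_r(c)-c^{r+1/2}=\frac{c^{r+1/2}}{y}\,\varphi(y),\qquad
\varphi(y)=\Bigl(\frac{1+y}2\Bigr)^{r+3/2}+\Bigl(\frac{1-y}2\Bigr)^{r+3/2}-y.
\]
The function $\varphi$ is strictly convex on $[0,1]$, with $\varphi(0)>0$, $\varphi(1)=0$, and $\varphi'(1)=(2r-1)/4>0$. It therefore has exactly one zero in $(0,1)$, where its sign changes from positive to negative. Since $\lambda\theta=sa$ and $c=s(1+a)$,
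\[
y^2=1-\Bigl(\frac{2\lambda\theta}{c}\Bigr)^2=1-\Bigl(\frac{2a}{1+a}\Bigr)^2,
\]
so $c\mapsto y$ is an increasing bijection of $(0,1)$. Thus $S_r(c)-c^{r+1/2}$ also has exactly one zero in $(0,1)$, with the same sign change.

Finally, $c\mapsto w=a/s$ is a bijection from $(0,1)$ to $(0,\infty)$. We have $s=1/(1+w)$, $c=s^2(1+2w)$, and $S_r(c)=s^{2r+1}A_r(w)$. Hence $S_r(c)^2-c^{2r+1}=s^{4r+2}E_r(w)$. So $E_r$ has a unique positive zero $w_r$, and the crossing occurs at $c_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgraphon}]
Both sides equal $0$ at $c=0$ and $1$ at $c=1$, so let $0<c<1$. The two constructions give the lower bound. For the upper bound, let $t(K_2,W)\le c$, and apply Lemmas~\ref{lembounds} and~\ref{lemshape} according to the parameter $z$ of $W$.

If $z<0$, then $\lambda^2<c/2$, and \eqref{eqmoments} gives
\[
t(P_{2r+1},W)\le\lambda^{2r}<\Phi(0)<\Phi(z_*)=S_r(c).
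\]
If $0\le z\le z_*$, then
\[
t(P_{2r+1},W)\le\Phi(z)\le\Phi(z_*)=S_r(c).
\]
If $z_*\le z\le c$, then
\[
t(P_{2r+1},W)\le\Psi(z)\le\max\{\Psi(z_*),\Psi(c)\}=\max\{S_r(c),c^{r+1/2}\}.
\]
The last assertion of the theorem follows from Lemma~\ref{lemtransition}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Split $[0,1]$ into consecutive intervals $I_1,\ldots,I_n$ of length $1/n$. For a graph $G$ on $\{1,\ldots,n\}$, let $W_G$ be the indicator of the union of the squares $I_i\times I_j$ with $ij\in E(G)$. Then $t(H,W_G)=\hom(H,G)/n^{|V(H)|}$ for every $H$. A copy of $P_{2r+1}$ corresponds to two injective homomorphisms, and at most $\binom{2r+1}2n^{2r}$ homomorphisms are not injective. Therefore
\begin{equation}\label{eqfinite}
0\le t(P_{2r+1},W_G)\,n^{2r+1}-2N(P_{2r+1},G)\le\binom{2r+1}2n^{2r}.
\end{equation}
Since $t(K_2,W_G)=c$, the upper bounds follow from Theorem~\ref{thmgraphon}.

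For sharpness, let $0<e\le\binom n2$ and $c=2e/n^2$. Form a graph $G_0$ on $\{1,\ldots,n\}$ either by joining each of the first $\lfloor sn\rfloor$ vertices to all other vertices, or by making the first $\lfloor\sqrt c\,n\rfloor$ vertices a clique. Let $A$ be $A_{\st}^c$ or $A_{\clq}^c$ accordingly. Then $W_{G_0}\le A$, and the two graphons differ on a set of measure $O(1/n)$. Consequently $e-O(n)\le e(G_0)\le e$ and
\[
t(P_{2r+1},W_{G_0})\ge t(P_{2r+1},A)-O(1/n).
\]
Add edges to $G_0$ until there are exactly $e$. By \eqref{eqfinite}, the resulting graph contains at least $\frac12t(P_{2r+1},A)\,n^{2r+1}-O(n^{2r})$ copies of $P_{2r+1}$, as required.
\end{proof}

\section{Concluding remarks}\label{secconclusion}

Yang and Zeng \cite[Section~4]{YZ} ask whether the quasi-star and the quasi-clique are the only extremal structures, particularly at a transition point. For paths of odd order, the answer can be read off from the proof above.

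\begin{proposition}\label{propunique}
Let $r\ge1$ and $0<c<1$. Suppose that $t(K_2,W)\le c$ and $t(P_{2r+1},W)=M_{P_{2r+1}}(c)$. Then there is a measurable set $X\subseteq[0,1]$ such that one of the following holds almost everywhere:
\begin{enumerate}
\item[\textup{(i)}] $X$ has measure $\sqrt c$ and $W=\1_{X\times X}$;
\item[\textup{(ii)}] $X$ has measure $s$ and $W=1-\1_{X^c\times X^c}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Strict monotonicity and strict convexity in Lemma~\ref{lemshape} force $z=c$ or $z=z_*$. In either case $t(P_{2r+1},W)=\Psi(z)$. As $Q(z)>0$, equality holds in \eqref{eqsecond}, so $t(K_2,W)=c$ and $\ip{h}{Wh}=0$. Let $X=\{x:h(x)=0\}$. Then $W=0$ on $X^c\times X^c$. On $X$ we have $Wf=\int f$, and hence $W=1$ on $X\times\{f>0\}$.

If $z=c$, then $\theta=0$, so $W(x,y)=\lambda f(x)f(y)$. Thus $f=0$ on $X^c$, whereas $f=\sqrt\mu/\lambda>0$ on $X$. This gives $W=\1_{X\times X}$.

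If $z=z_*$, then also $t(P_{2r+1},W)=\Phi(z)$, and since $u=s>0$, equality holds in \eqref{eqfirst}. This means that $\mu_i(\lambda_i+\theta)=0$ for every $i\ge2$. Therefore $W\1+\theta\1=(\lambda+\theta)\sqrt\mu\,f$. The left side is at least $\theta>0$, so $f>0$ almost everywhere, and $W=1-\1_{X^c\times X^c}$.

In both cases the measure of $X$ is determined by $t(K_2,W)=c$.
\end{proof}

By Lemma~\ref{lemtransition}, only (ii) occurs for $c<c_r$ and only (i) for $c>c_r$. Graphons form a compact space in the cut distance, and homomorphism densities are continuous on it \cite[Chapters~9 and~10]{Lovasz}. It follows that every asymptotically extremal graph sequence with edge density tending to $c\in(0,1)$ converges to $A_{\st}^c$ if $c<c_r$ and to $A_{\clq}^c$ if $c>c_r$. If $c=c_r$, its distance to the nearer of the two tends to zero.

Our argument depends on \eqref{eqmoments}, which has no direct counterpart for a general tree. Stars and paths both obey the two-construction rule, so the following special case of the classification problem in \cite{YZ} is a natural next step.

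\begin{problem}
Which trees $T$ satisfy $M_T(c)=\max\{t(T,A_{\st}^c),t(T,A_{\clq}^c)\}$ for all $c\in[0,1]$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AK}
R.~Ahlswede and G.~O.~H.~Katona, Graphs with maximal number of adjacent pairs of edges, \emph{Acta Math. Acad. Sci. Hungar.} 32 (1978), 97--120.

\bibitem{BHHP}
F.~Barreras, M.~Hayhoe, H.~Hassani, and V.~M.~Preciado, New bounds on the spectral radius of graphs based on the moment problem, arXiv:1911.05169.

\bibitem{BP}
G.~Blekherman and S.~Patel, Threshold graphs maximise homomorphism densities, \emph{Combin. Probab. Comput.} 33 (2024), 300--318.

\bibitem{BH}
A.~E.~Brouwer and W.~H.~Haemers, \emph{Spectra of Graphs}, Springer, 2012.

\bibitem{CDS}
D.~Cvetkovi\'c, M.~Doob, and H.~Sachs, \emph{Spectra of Graphs: Theory and Applications}, Johann Ambrosius Barth, 1995.

\bibitem{DS}
A.~N.~Day and A.~Sarkar, On a conjecture of Nagy on extremal densities, \emph{SIAM J. Discrete Math.} 35 (2021), 294--306.

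\bibitem{KRRS}
R.~Kenyon, C.~Radin, K.~Ren, and L.~Sadun, Multipodal structure and phase transitions in large constrained graphs, \emph{J. Stat. Phys.} 168 (2017), 233--258.

\bibitem{Lovasz}
L.~Lov\'asz, \emph{Large Networks and Graph Limits}, American Mathematical Society, 2012.

\bibitem{Nagy}
D.~T.~Nagy, On the number of 4-edge paths in graphs with given edge density, \emph{Combin. Probab. Comput.} 26 (2017), 431--447.

\bibitem{Nikiforov}
V.~Nikiforov, Walks and the spectral radius of graphs, \emph{Linear Algebra Appl.} 418 (2006), 257--268.

\bibitem{Razborov}
A.~A.~Razborov, On the minimal density of triangles in graphs, \emph{Combin. Probab. Comput.} 17 (2008), 603--618.

\bibitem{Reiher}
C.~Reiher, The clique density theorem, \emph{Ann. of Math.} 184 (2016), 683--707.

\bibitem{RW}
C.~Reiher and S.~Wagner, Maximum star densities, \emph{Studia Sci. Math. Hungar.} 55 (2018), 238--259.

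\bibitem{YZ}
Y.~Yang and J.~Zeng, Paths of odd order in graphs with given edge density, arXiv:2607.05422, 2026.

\end{thebibliography}
\end{document}
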